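\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Exact convex relaxations at any noise level]{Exact convex relaxations for bundle adjustment and pairwise estimation at any noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
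Consider the least squares estimation of $x_1,\dots,x_m$ and $y_1,\dots,y_n$, with $m\le n$, from noisy and incomplete values of a rational function $\phi(x_i,y_j)$.
Bundle adjustment and low rank approximation with missing data are two such problems, both NP-hard in the worst case.
We construct a semidefinite programming (SDP) relaxation of polynomial size.
For random instances with bounded parameters we prove that it is exact with high probability at \emph{any} noise level~$\sigma$, once each unknown takes part in about $(1+\sigma)^2\log n$ measurements.
The only hypothesis on $\phi$ is that each unknown is given by a rational formula when the other side is known and there is no noise.
In computer vision these formulas are linear triangulation and resectioning.
So maximum likelihood bundle adjustment is solved, with a certificate, by a single SDP.
\end{abstract}

\maketitle

\section{Introduction}

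Let $\cX,\cY$ be nonsingular irreducible real algebraic sets, and let $\phi=N/\Delta$ be a rational map from $\cX\times\cY$ to $\RR^q$.
Fix compact sets $\cA\subseteq\cX$ and $\cB\subseteq\cY$, described by polynomial inequalities, such that the denominator $\Delta$ has no zero on $\cA\times\cB$.
For integers $2\le m\le n$, a set $\Omega\subseteq[m]\times[n]$, and data $\theta_{ij}\in\RR^q$, we study the problem
\begin{equation}\label{eq:ls}
  \min_{x_1,\dots,x_m\in\cA,\;\; y_1,\dots,y_n\in\cB}\quad
  \sum_{(i,j)\in\Omega}\|u_{ij}-\theta_{ij}\|^2,
  \qquad\text{where}\quad u_{ij}:=\phi(x_i,y_j).
\end{equation}
This is a nearest point problem for the array $u=(u_{ij})$, in a seminorm that ignores the missing entries.
We call the indices $i$ \emph{rows} and the indices $j$ \emph{columns}.

The leading example is \emph{bundle adjustment}, the central optimization problem of multi-view geometry~\cite{Triggs}.
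There $x_i$ is a camera, $y_j$ is a point in space, and $\phi(x_i,y_j)$ is the image of the point.
With missing data it is NP-hard~\cite{NKS}.
The choice $\phi(x,y)=x^Ty$ gives low rank approximation with missing data.
Synchronization and localization from distances have the same form.

Cifuentes~\cite{Cif} gave an SDP relaxation for the nearest structured rank deficient matrix.
It covers the two halves of bundle adjustment: triangulation, where the cameras are known, and resectioning, where the points are known.
He proved exactness when the data are complete and lie in an unspecified neighborhood of a noiseless instance.
He asked about missing data, about quantitative noise bounds, and about general rank constraints.
Behind these lies a broader question, posed by Bandeira, Khoo and Singer~\cite{BKS}: why do SDP relaxations so often return the exact maximum likelihood estimate, even under substantial noise?

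We show that for problems of the form~\eqref{eq:ls} exactness is a general phenomenon.
It requires neither small noise nor complete data, only enough measurements per unknown.

\subsection*{Exactness at any noise level}

Our relaxation is the SDP~\eqref{eq:sdp}.
It has two parameters $k$ and $D$.
For fixed $k$ its size is $mn^3D^{O(1)}$.
We call it \emph{exact} if its value is the minimum of~\eqref{eq:ls}, up to a fixed normalization, all minimizers of~\eqref{eq:ls} give the same array $u^*$, and every optimal solution of the SDP returns~$u^*$.
The array $u^*$ includes the missing entries.
The parameters $x_i,y_j$ are usually not unique, since $\phi$ has symmetries.

The hypothesis on $\phi$ is that the two noiseless half problems have closed form solutions.

\begin{assumption}\label{ass}
There are an integer $k_0$, a polynomial $Q$, and a polynomial map $P$ such that
\[
  Q(x_1,\dots,x_{k_0},v)\,y=P(x_1,\dots,x_{k_0},v),
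  \qquad v:=(\phi(x_1,y),\dots,\phi(x_{k_0},y)),
\]
for all $x_i\in\cX$ and $y\in\cY$ at which $v$ is defined.
For each $y\in\cB$, some choice of $x_1,\dots,x_{k_0}$ makes $Q$ nonzero.
The same holds with the roles of $x$ and $y$ exchanged.
\end{assumption}

We use the following random model.
Fix probability measures on $\cX$ and $\cY$ that have densities and whose supports lie in the relative interiors of $\cA$ and~$\cB$.
Draw the true parameters $\bar x_i,\bar y_j$ from them, and put $\bar u_{ij}:=\phi(\bar x_i,\bar y_j)$.
Each pair belongs to $\Omega$ with probability~$p$, and $\theta_{ij}-\bar u_{ij}$ is a centered Gaussian with covariance $\sigma^2I_q$.
All these choices are independent.
Then~\eqref{eq:ls} is the maximum likelihood problem.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} there are constants $k$ and $C$, independent of $m,n,p,\sigma$, with the following property.
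If $D\ge(2+\sigma)^C$ and
\begin{equation}\label{eq:threshold}
  pm\;\ge\;C(1+\sigma)^2\log n,
\end{equation}
then with probability at least $1-1/n$ the relaxation~\eqref{eq:sdp} is exact, and
\[
  \max_{i,j}\|u^*_{ij}-\bar u_{ij}\|\le C\eps,
  \qquad\text{where}\quad \eps:=(1+\sigma)\sqrt{\frac{\log n}{pm}}.
\]
\end{theorem}

Condition~\eqref{eq:threshold} forces $\sigma\le\sqrt m$, so the SDP has polynomial size throughout the range of the theorem.
For fixed $\sigma$ the theorem also shows that Lasserre's hierarchy~\cite{Las} is exact at a level independent of $m$ and~$n$.

The theorem allows noise of order $\sqrt{m/\log n}$, far larger than the signal.
It also allows $O(\log n)$ observations per column.
That order is necessary: if $p\le\frac12$ and $pm\le\frac14\log n$, then with high probability some column is never observed.
In the sparse regime with $m=n$, two cameras share at most a few points, so the usual two-view initialization is not available.

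The proof also gives a tolerance to adversarial noise that does not shrink as the problem grows.

\begin{theorem}\label{thm:adv}
Under Assumption~\ref{ass} there are constants $k,C$ with the following property.
Let $\Omega=[m]\times[n]$ and $D\ge C$.
With probability at least $1-Ce^{-m/C}$ over the true parameters, \eqref{eq:sdp} is exact for all $\theta$ such that $\max_{ij}\|\theta_{ij}-\bar u_{ij}\|\le1/C$.
\end{theorem}

\subsection*{Related work}

General exactness results have so far been qualitative.
The stability theory of~\cite{CAPT}, on which~\cite{Cif} relies, works near a noiseless instance.
Nie~\cite{Nie} proved that Lasserre's hierarchy is exact at some level for generic problems, with no bound on the level.

Exactness under growing noise is known for synchronization and related problems, whose cost is quadratic over a product of compact groups.
Bandeira, Boumal and Singer~\cite{BBS} treated phases, Zhong and Boumal~\cite{ZB} reached noise of order $\sqrt{n/\log n}$, and Ling~\cite{Ling} extended this to orthogonal matrices.
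See~\cite{SE} for rigid motions under low noise.
These papers analyze a much smaller SDP than ours.
Theorem~\ref{thm:main} attains the noise scale of~\cite{ZB} for every model that satisfies Assumption~\ref{ass}.

In computer vision, relaxations are available for subproblems such as triangulation and resectioning~\cite{KH,AAT,Cif}.
The SDP of Han and Yang~\cite{HY} handles a variant of bundle adjustment in which depth estimates are supplied.
We know of no earlier relaxation of polynomial size that provably minimizes the reprojection error over cameras and points jointly.

For matrix completion, the nuclear norm recovers noiseless incoherent matrices from the optimal order of samples~\cite{Yan}.
Under noise it gives an accurate regularized estimate~\cite{Chen}, which is not the rank constrained least squares solution.
Cosse and Demanet~\cite{CD} proved stable recovery in rank one by the second Lasserre relaxation.
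Lifted relaxations for general rank are developed in~\cite{CP}.

Our proof borrows several ideas.
Describing all unknowns relative to a few of them is standard in approximation schemes for dense and expanding constraint problems~\cite{AKK,BRS}, where it gives approximate rather than exact optima.
We use a constraint qualification to remove first order terms, as in~\cite{CAPT,Cif}.
We control the noise by an operator norm and one average per unknown, as in~\cite{BBS}, and we use the leave-one-out method, as in~\cite{ZB}.
The elimination step in Lemma~\ref{lem:cq} imitates the eight-point algorithm~\cite{HZ}.

\subsection*{Structure of the paper}

Section~\ref{s:sos} recalls sum-of-squares certificates, and Section~\ref{s:sdp} defines the relaxation.
Section~\ref{s:role} turns Assumption~\ref{ass} into polynomial identities among boundedly many measurements.
Section~\ref{s:proof} proves both theorems.
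Section~\ref{s:apps} verifies the assumption in applications.

\subsection*{Notation}

We write $[n]=\{1,\dots,n\}$, and $\avg$ for a uniform average.
The letters $C,c$ denote positive constants that may change from line to line.
They depend only on $\phi$, on the sets $\cA,\cB$ with their descriptions, and on the two measures.
\emph{Generic} means outside a proper algebraic subset.
A function on a compact set is \emph{smooth} if it extends to a $C^\infty$ function on the ambient Euclidean space.
We denote the pseudoinverse of $H$ by~$H^+$.
We use basic facts on dimension and nonsingular points from~\cite[Ch.~2--3]{BCR}.

\section{Sum-of-squares certificates}\label{s:sos}

Consider a nonempty set $\mathcal S=\{\xi: g_1(\xi)\ge0,\dots,g_l(\xi)\ge0\}$ in at least two variables.
An equation counts as two inequalities.
Let $\cQ_D$ be the cone of sums of polynomials $F^2$ and $g_iF^2$, each of degree at most~$D$.
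Assume that $R^2-\|\xi\|^2$ lies in some $\cQ_D$.
We call $\{\|\xi\|_\infty\le R\}$ \emph{the cube}.
We need an effective form of Putinar's theorem.

\begin{theorem}[{Baldi and Mourrain~\cite{BM}}]\label{thm:BM}
There is a constant $C$, depending only on the $g_i$ and $R$, such that every nonconstant polynomial $F$ that is positive on $\mathcal S$ lies in $\cQ_D$ when
\[
  D\ge\Bigl(2\deg F\cdot\frac{\max_{\rm cube}|F|}{\min_{\mathcal S}F}\Bigr)^{C}.
\]
\end{theorem}

We only apply it in a bounded number of variables, in the following form.

\begin{lemma}\label{lem:bounded}
Let $F,v,v'$ be polynomials of degree at most $D_0$.
Suppose that $|F|\le\eta$ on $\mathcal S$ and $|F|\le H$ on the cube.
Then $\eta(v^2+v'^2)\pm Fvv'\in\cQ_D$ for $D\ge(2D_0(1+H/\eta))^C$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BM} to $2\eta\pm F$, and use the identity
\[
  \eta(v^2+v'^2)\pm Fvv'=\tfrac14(2\eta\pm F)(v+v')^2+\tfrac14(2\eta\mp F)(v-v')^2.\qedhere
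\]
\end{proof}

To replace smooth functions by polynomials we use the product Chebyshev basis $T_\omega$ of the cube, where $\omega$ is a multi-index.
On the cube, $|T_\omega|\le1$ and $\|\nabla T_\omega\|\le C|\omega|^2$.
A smooth function has an expansion $\sum_\omega c_\omega T_\omega$ with
\begin{equation}\label{eq:cheb}
  \sum\nolimits_\omega|c_\omega|(1+|\omega|)^\kappa<\infty\qquad\text{for every }\kappa.
\end{equation}
The sum is bounded in terms of finitely many derivatives of the function.
Indeed, substituting $R\cos\vartheta$ for each variable turns the expansion into the Fourier series of a smooth periodic function.

\section{Derivation of the relaxation}\label{s:sdp}

\subsection{Polynomial formulation}

For each pair $(i,j)$, observed or not, introduce a variable $t_{ij}$ with $t_{ij}\Delta(x_i,y_j)=1$.
Then $u_{ij}=t_{ij}N(x_i,y_j)$ is a polynomial, and so is the normalized cost
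\[
  f:=\frac1{pmn}\sum_{(i,j)\in\Omega}\|u_{ij}-\theta_{ij}\|^2.
\]
In Theorem~\ref{thm:adv} we take $p=1$.
The remaining constraints are generators of the vanishing ideals of $\cX$ and $\cY$, the inequalities that describe $\cA$ and $\cB$, and redundant upper bounds on $\|x_i\|^2$, $\|y_j\|^2$ and~$t_{ij}^2$.

\subsection{Anchors and patches}

Form $\lfloor m/k\rfloor$ disjoint blocks of $k$ consecutive rows, and $\lfloor n/k\rfloor$ disjoint blocks of $k$ consecutive columns.
An \emph{anchor} $S$ is a row block together with a column block.
It serves as a frame of reference for the other unknowns.

A \emph{patch} $(S,i,j)$ is an anchor with an extra row $i\in[m]$ and an extra column $j\in[n]$.
The \emph{half patches} $(S,i)$ and $(S,j)$ have only one of the two.
The variables and constraints of a patch or half patch are those that involve only its rows and columns.
The extra row or column may repeat one from the anchor.
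This needs no separate treatment, because identities and certificates remain valid when variables are identified.

\subsection{SDP relaxation}

Let $\Sigma_{k,D}$ be the convex cone generated by
\begin{itemize}
\item the cones $\cQ_D$ of all patches;
\item the squares $\bigl(\sum_iA_i+\sum_jB_j\bigr)^2$, where for a single anchor $S$ the polynomials $A_i$ and $B_j$ have degree at most $D$ in the variables of $(S,i)$ and $(S,j)$.
\end{itemize}
We write $F\succeq F'$ if $F-F'\in\Sigma_{k,D}$.
The relaxation optimizes over linear functionals $\Lambda$ on the span of this cone:
\begin{equation}\label{eq:sdp}
  \boxed{\quad\min_\Lambda\ \Lambda(f)\quad\text{such that}\quad\Lambda(1)=1,\quad\Lambda\ge0\text{ on }\Sigma_{k,D}.\quad}
\end{equation}
It returns the array $(\Lambda(u_{ij}))$.
Its dual maximizes $\lambda$ subject to $f\succeq\lambda$.

For fixed $k$, this SDP has $O(m^2n^2)$ semidefinite blocks of order $D^{O(1)}$, and at most $mn$ blocks of order $nD^{O(1)}$.
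Each element of $\Sigma_{k,D}$ is a certificate of degree at most $2D$ in Lasserre's hierarchy.

\begin{lemma}\label{lem:exact}
Let $u^*$ be the array of a feasible point with cost $f^*$.
If
\begin{equation}\label{eq:goal}
  f-f^*\;\succeq\;\tfrac12\avg_{ij}\|u_{ij}-u^*_{ij}\|^2,
\end{equation}
then the relaxation is exact.
\end{lemma}

\begin{proof}
Evaluation at a feasible point of~\eqref{eq:ls} is a feasible $\Lambda$.
So both optimal values equal $f^*$, and every optimal $\Lambda$ satisfies $\Lambda(\|u_{ij}-u^*_{ij}\|^2)=0$.
The Cauchy--Schwarz inequality gives $\Lambda(u_{ij})=u^*_{ij}$.
This applies in particular to evaluation at any minimizer.
\end{proof}

\section{The role of the rational formulas}\label{s:role}

This section concerns a single patch and involves no noise.
The anchor has parameters $z=(x_1,\dots,x_k,y_1,\dots,y_k)$ in $\cD:=\cA^k\times\cB^k$.
The extra row and column have parameters $x\in\cA$ and $y\in\cB$.
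Put
\[
  U(z):=(\phi(x_i,y_j))_{i,j\le k},\qquad
  V(z,x):=(\phi(x,y_j))_{j\le k},\qquad
  V'(z,y):=(\phi(x_i,y))_{i\le k}.
\]
We call $W:=(U,V,V')$ the \emph{cross} and $\phi(x,y)$ the \emph{corner}.
We will express the corner through the cross.
Since both are measurements, we never need to know the symmetries of~$\phi$.

Let $a:=\dim\cX$ and $b:=\dim\cY$.
Let $\cU$ and $\cW$ be the Zariski closures of the images of $U$ and~$W$.
Both are irreducible, and $r:=\dim\cU$ is the generic rank of the differential~$dU$.

The sets $\cA,\cB$ are Zariski dense, as they have interior points.
So a polynomial that vanishes on all feasible patches lies in the ideal of the equality constraints.
To see this, multiply it by powers of the $\Delta(x_i,y_j)$ to eliminate the $t_{ij}$, and afterwards multiply back by powers of the~$t_{ij}$.

\subsection{Solvable anchors}

Let $k$ be a multiple of $k_0$, and divide the anchor rows into groups of size~$k_0$.
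Assumption~\ref{ass} gives an identity $Q_gy=P_g$ for each group~$g$.
Hence
\[
  Q_*y=P_*,\qquad\text{where}\quad Q_*:=\sum\nolimits_gQ_g^2,\quad P_*:=\sum\nolimits_gQ_gP_g
\]
are polynomials in $(z,V')$.
We call $z\in\cD$ \emph{solvable} if $Q_*>0$ for all $y\in\cB$, and the analogous condition holds for all $x\in\cA$.
In that case $\partial_xV$ and $\partial_yV'$ are injective on the tangent spaces of $\cX$ and $\cY$.

\begin{lemma}\label{lem:solvable}
Let $k/k_0>(k_0+1)(a+b)$, and let $z\in\cD$ be generic.
Then every $z'\in\cD$ with $U(z')=U(z)$ is solvable.
\end{lemma}

\begin{proof}
For fixed $y\in\cB$, the condition $Q_g=0$ confines the rows of group $g$ to a set of positive codimension.
Different groups involve different rows, and $y$ has $b$ degrees of freedom.
The same reasoning applies to~$x$.
So the unsolvable anchors form a semialgebraic set of dimension at most $k(a+b)-k/k_0+\max(a,b)$.

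Freeze the first $k_0$ rows and columns of a generic anchor.
By Assumption~\ref{ass}, its other parameters are then smooth functions of~$U$.
Thus $r\ge(k-k_0)(a+b)$, which exceeds the previous bound.
So $U$ maps the unsolvable anchors into a proper algebraic subset of $\cU$, and $U(z)$ avoids this subset for generic~$z$.
\end{proof}

\subsection{A constraint qualification}

In the next lemma only the anchor is generic.
This matters because we will apply it to all $mn$ pairs at once.

\begin{lemma}\label{lem:cq}
Let $k$ be a large multiple of $k_0$, and let $z\in\cD$ be generic.
The following hold for all $x\in\cA$ and $y\in\cB$.
\begin{enumerate}
\item[(a)] The cross $W(z,x,y)$ is a nonsingular point of $\cW$.
The differential $dW$ maps $(\ker dU(z))^\perp\times T_x\cX\times T_y\cY$ isomorphically onto the Zariski tangent space.
\item[(b)] There are a polynomial $G$, nonzero at $W(z,x,y)$, and a polynomial map $G'$, such that $G(\text{cross})\cdot\text{corner}=G'(\text{cross})$ on all patches.
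\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: equations among measurements.}
Fix a group $g$, a row of the patch with parameter $x'$, and a coordinate $e\in[q]$.
Given any column, let $v$ denote its measurements in the rows of $g$.
Let $u$ be the $e$-th coordinate of its measurement in the row~$x'$.
Regard $Y(v):=P_g/Q_g$ as a function of $v$, with the row parameters fixed.
For a large fixed exponent $l$ consider
\begin{equation}\label{eq:relations}
  Q_g^l\,\bigl(\Delta(x',Y(v))\,u-N_e(x',Y(v))\bigr)
  \qquad\text{and}\qquad Q_g^l\,F(Y(v)),
\end{equation}
where $F$ runs over generators of the ideal of~$\cY$.
These expressions are polynomials, and they vanish for every column.
They are linear forms in the vector
\[
  \nu:=(1,u)\otimes(\text{monomials in $v$ up to a fixed degree}),
\]
with coefficients that depend only on the row parameters.
The length of $\nu$ does not depend on $k$, and we take $k$ larger than this length.

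Let $\nu_1,\dots,\nu_k$ belong to the anchor columns and $\nu_0$ to the extra column.
Let $r'<k$ be the largest rank of $(\nu_1,\dots,\nu_k)$ over all parameter values.
The columns are interchangeable, so all minors of order $r'+1$ of $(\nu_0,\nu_1,\dots,\nu_k)$ vanish on all patches.
These minors are polynomials in the measurements alone.
We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $(\nu_1,\dots,\nu_k)$ has rank $r'$, and that a variation $\dot\nu_0$ of $\nu_0$ alone annihilates the differentials of all the minors.
Then $\dot\nu_0$ lies in the span of $\nu_1,\dots,\nu_k$.
Hence the linear forms~\eqref{eq:relations} vanish on~$\dot\nu_0$.
\end{itemize}

\emph{Step 2: proof of~\textup{(a)}.}
A generic $z$ is solvable, $U(z)$ is nonsingular in $\cU$, and $dU(z)$ has rank~$r$.
It also satisfies the rank condition in $(*)$ for all $g$, all $e$, and all anchor rows~$x'$.

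Let $(\dot U,\dot V,\dot V')$ be a Zariski tangent vector of $\cW$ at $W(z,x,y)$.
Then $\dot U$ lies in the $r$-dimensional tangent space of~$\cU$.
Suppose that $\dot U=0$.
Choose $g$ with $Q_g\neq0$ at $y$, and put $\dot y:=dY(v)\,\dot v$, where $\dot v$ is the part of $\dot V'$ in the rows of~$g$.
When $x'$ is an anchor row, the minors are equations of $\cW$, so $(*)$ applies.
The second family in~\eqref{eq:relations} gives $\dot y\in T_y\cY$.
The first gives $\dot V'=\partial_yV'\,\dot y$.
By symmetry, $\dot V\in\partial_xV(T_x\cX)$.

It follows that the Zariski tangent space has dimension at most $r+a+b$.
The restriction of $dW$ in~(a) is block triangular with injective diagonal blocks, so it has rank $r+a+b$.
Thus $\dim\cW\ge r+a+b$, and~(a) follows.

\emph{Step 3: proof of~\textup{(b)}.}
Now let $x'$ be the extra row, so that the entry $u$ of $\nu_0$ is a coordinate of the corner.
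Each minor has the form $G_2(W)u-G_1(W)$.
At a generic patch the rank condition in $(*)$ holds, and the first form in~\eqref{eq:relations} takes the value $Q_g^l\Delta\ne0$ on $\partial\nu_0/\partial u$.
By $(*)$, there is a minor for which $G_2$ is not identically zero on~$\cW$.

Return to the given patch.
By~(a), $\cW$ is an analytic manifold near $W(z,x,y)$, and $W$ has a local analytic right inverse.
Composing it with $u$ gives an analytic function $\psi$ on $\cW$ with $G_2\psi=G_1$.
So $G_2$ divides $G_1$ in the completion $\hat{\mathcal O}$ of the local ring $\mathcal O$ of $\cW$ at this point.
Every ideal $I$ of a Noetherian local ring satisfies $I\hat{\mathcal O}\cap\mathcal O=I$ \cite[\S\S7--8]{Mat}.
Hence $G_1/G_2=G_3/G_4$ on $\cW$, with $G_4$ nonzero at the point.
By irreducibility, $G_4(W)u=G_3(W)$ on all patches.
Finally, take a common denominator over the $q$ coordinates.
\end{proof}

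\subsection{Expansion around a patch}

Fix $k$ as in the last two lemmas.
Choose a generic anchor in the support of the distribution of the true anchors.
Around it choose a product $\cZ\subseteq\cD$ of two small closed balls, one in $\cX^k$ and one in $\cY^k$, that consists of generic anchors.

Let $\zeta^*=(z^*,x^*,y^*)\in\cZ\times\cA\times\cB$ be a \emph{base patch}.
For a variable patch $(z,x,y)$ define the deviations
\[
  w=(\gamma,\alpha,\beta):=W(z,x,y)-W(\zeta^*),\qquad d:=\phi(x,y)-\phi(x^*,y^*).
\]
They are polynomials in the patch variables.
Define also the linear functions of $w$
\begin{equation}\label{eq:lin}
\begin{gathered}
  \dot z:=(dU)^+\gamma,\qquad
  \dot x:=(\partial_xV)^+(\alpha-\partial_zV\dot z),\qquad
  \dot y:=(\partial_yV')^+(\beta-\partial_zV'\dot z),\\
  L(w):=\partial_x\phi\,\dot x+\partial_y\phi\,\dot y .
\end{gathered}
\end{equation}
All derivatives are taken at $\zeta^*$ and restricted to the tangent spaces.
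Note that $\dot x$ does not involve the extra column, and $\dot y$ does not involve the extra row.

We call a polynomial in the patch variables \emph{admissible} if its degree is bounded and its coefficients are smooth functions of~$\zeta^*$.
We write $O(w^2)$ for a sum of terms $w_sw_{s'}M$, where $w_s,w_{s'}$ are coordinates of $w$ and $M$ is admissible.

\begin{lemma}\label{lem:expand}
We have $d=L(w)+O(w^2)$ and $\|d\|^2=O(w^2)$.
Both identities hold modulo the equality constraints, with multipliers of bounded degree.
\end{lemma}

\begin{proof}
By compactness, finitely many identities $G_l\cdot\text{corner}=G_l'$ from Lemma~\ref{lem:cq}(b) cover all base patches.
Put $G:=\sum G_l^2$ and $G':=\sum G_lG_l'$.
Then $G>0$ at each base cross $W^*=W(\zeta^*)$, and
\[
  d=A+Bd,\qquad A:=\frac{G'(W)-G(W)\phi(x^*,y^*)}{G(W^*)},\qquad B:=1-\frac{G(W)}{G(W^*)} .
\]
Here $A$ and $B$ are polynomials in $w$ without constant term.
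Substituting the identity into itself gives $d=A+BA+B^2d=L_0(w)+O(w^2)$, with $L_0$ linear.

By Lemma~\ref{lem:cq}(a), each tangent vector of $\cW$ at $W^*$ equals $dW(\dot z,\dot x,\dot y)$, with $\dot z,\dot x,\dot y$ given by~\eqref{eq:lin}.
Differentiating in this direction shows that $L_0=L$ on the tangent space.
Let $F$ be a vector of generators of the ideal of $\cW$.
The tangent space is the kernel of $\nabla F:=\nabla F(W^*)$, and $0=F(W)=\nabla F\,w+O(w^2)$.
Therefore
\[
  (L_0-L)w=(L_0-L)(\nabla F)^+\,\nabla F\,w=O(w^2).
\]
All pseudoinverses are of matrices whose rank does not depend on $\zeta^*$, so they are smooth.
This proves the first identity, and the second follows by squaring.
We used only finitely many fixed relations, which bounds the degrees.
\end{proof}

The last lemma of this section removes the variable $y$ from a coefficient, up to multiples of $\gamma$ and~$\beta$.

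\begin{lemma}\label{lem:separate}
Let $M$ be a smooth function of $(z,x,y,\zeta^*)$.
There are smooth functions $M_0,M_l$ such that, on all feasible patches,
\[
  M=M_0(z,x,\zeta^*)+\sum\nolimits_lw_l\,M_l(z,x,y,\zeta^*),
\]
where $w_l$ runs over the coordinates of $(\gamma,\beta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:solvable} and compactness, there is $c>0$ such that $Q_*\ge c$ on all feasible patches with $\|\gamma\|\le c$.
Choose a smooth map $Y(z,v)$ that equals $P_*/Q_*$ wherever $Q_*\ge c$.
Let $v^*:=V'(z^*,y^*)$ and $y^\circ:=Y(z,v^*)$.
Then
\[
  y-y^\circ=\bigl[Y(z,v^*+\beta)-Y(z,v^*)\bigr]+\bigl[y-Y(z,v^*+\beta)\bigr].
\]
The first bracket is a smooth matrix times $\beta$, by integration along a segment.
The second vanishes when $\|\gamma\|\le c$.
So it is unchanged if we multiply it by $\chi(\gamma)\gamma^T\gamma$, where $\chi$ is smooth and equals $\|\gamma\|^{-2}$ for $\|\gamma\|\ge c$.
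Thus $y-y^\circ$ is a smooth matrix times $(\gamma,\beta)$.
Put $M_0:=M(z,x,y^\circ,\zeta^*)$ and integrate $\partial_yM$ from $y^\circ$ to~$y$.
\end{proof}

\section{Exactness at any noise level}\label{s:proof}

We first find a critical point of $f$ near the truth, and then prove~\eqref{eq:goal} for it.
By~\eqref{eq:threshold}, we may assume that $\eps$ is below any prescribed constant.

\subsection{Probabilistic estimates}

Call an anchor \emph{good} if its true parameters lie in the set obtained from $\cZ$ by halving both radii.
The good anchors are the pairs of a good row block and a good column block.
Blocks are good independently, each with probability at least~$c$.
So with probability $1-Ce^{-m/C}$, a constant fraction of the row blocks and of the column blocks are good.

For an array $(d_{ij})$, let $w^{Sij}$ be its restriction to the cross of the patch $(S,i,j)$.
Since the blocks are disjoint,
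\begin{equation}\label{eq:cover}
  \avg_{S\text{ good}}\ \avg_{ij}\|w^{Sij}\|^2\;\le\;C\avg_{ij}\|d_{ij}\|^2 ,
\end{equation}
and this holds separately for the coefficient of each $\|d_{ij}\|^2$.
Also, almost surely, the differential of the map from parameters to arrays has its largest possible rank at the truth.
From now on we fix true parameters with these properties.

Let $\xi_{ij}$ be the indicator of $(i,j)\in\Omega$, and define
\[
  E_{ij}=(E^0_{ij},E'_{ij}):=\bigl(\xi_{ij}/p-1,\ \ \bar u_{ij}-\xi_{ij}\theta_{ij}/p\bigr)\in\RR\times\RR^q .
\]
We denote the $q+1$ coordinate matrices by $E^0,\dots,E^q$.
With $K:=(\|\phi\|^2,2\phi)$, expanding the squares gives
\begin{equation}\label{eq:split}
  f=\avg_{ij}\|u_{ij}-\bar u_{ij}\|^2+\avg_{ij}E_{ij}^TK(x_i,y_j)+\text{const}.
\end{equation}

The $E_{ij}$ are independent and centered.
For $l\ge2$ they satisfy $\mathbb E\|E_{ij}\|^l\le l!\,vH^{l-2}$, with $v=C(1+\sigma)^2/p$ and $H=C(1+\sigma)/p$.
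We use Bernstein's inequality in two forms.
A sum of $n'$ independent centered vectors in a Hilbert space, with these moment bounds, has norm at most $C(\sqrt{n'v\log n}+H\log n)$, except with probability $n^{-5}$ \cite[Thm.~3.3]{Pin}.
The same bound, with $n'=n$, holds for the operator norm of an $m\times n$ matrix with such entries \cite[Thm.~6.2]{Tropp}.
Hence, with probability $1-Cn^{-4}$,
\begin{equation}\label{eq:noise}
  \|E^e\|_{\rm op}\le C\eps\sqrt{mn},\qquad
  \avg_j|E^e_{ij}|\le C(1+\sigma),\qquad
  \avg_i|E^e_{ij}|\le C(1+\sigma)
\end{equation}
for all $e$, all rows, and all columns.

We also need to measure how the noise in one row correlates with smooth functions of the columns.
Let $\Psi(y):=((1+|\omega|)^{-\kappa}T_\omega(y))_\omega$, and define $\Psi(x)$ in the same way.
We fix $\kappa$ so large that $\Psi$ is a bounded Lipschitz map from the cube to~$\ell_2$.
The \emph{fields} of a feasible point are
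\[
  h_i:=\avg_jE_{ij}\otimes\Psi(y_j),\qquad h_j:=\avg_iE_{ij}\otimes\Psi(x_i).
\]
In the next subsection the index $l$ denotes a \emph{line}, that is, a row or a column.

\subsection{A critical point}

We parametrize $x_i$ as the nearest point of $\cX$ to $\bar x_i+\delta_i$, with $\delta_i\in T_{\bar x_i}\cX$, and likewise~$y_j$.
For $\|\delta_l\|\le c$ these are charts with uniformly bounded derivatives, and they map into the interiors of $\cA$ and~$\cB$.

Give each row the weight $\pi_l=1/m$ and each column the weight $\pi_l=1/n$.
For families indexed by lines, let
\[
  \|\delta\|^2:=\sum\nolimits_l\pi_l\|\delta_l\|^2,\qquad\|\delta\|_\infty:=\max\nolimits_l\|\delta_l\| .
\]
On arrays we use the mean square norm.
Gradients, adjoints and pseudoinverses refer to these inner products.
Let $J(\delta)$ be the differential of $\delta\mapsto u$.
Put $J:=J(0)$, $\cK:=\ker J$, and $H:=2J^*J$.

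\begin{lemma}\label{lem:hessian}
We have $\|J\delta\|\ge c\|\delta\|$ for $\delta\in\cK^\perp$.
The operator $H^+$ has norm at most $C$ with respect to both $\|\cdot\|$ and $\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
Let $d:=J\delta$, and let $S$ be a good anchor.
Apply~\eqref{eq:lin} to the crosses $w^{Sij}$ of $d$, with base patches taken from the truth.
This defines a family $\delta^S=(\dot x_i,\dot y_j)$ with $\|\delta^S\|^2\le C\avg_{ij}\|w^{Sij}\|^2$.
Differentiating Lemma~\ref{lem:expand} gives $J\delta^S=d$.
If $\delta\in\cK^\perp$, then $\|\delta\|\le\|\delta^S\|$, and~\eqref{eq:cover} proves the first claim.
It also bounds $H^+$ in the norm $\|\cdot\|$.

Next, we have
\[
  (H\delta)_i=2\bigl(\avg_j\partial_x\phi^T\partial_x\phi\bigr)\delta_i+2\avg_j\partial_x\phi^T\partial_y\phi\,\delta_j ,
\]
with derivatives at $(\bar x_i,\bar y_j)$.
The map $\partial_xV$ is uniformly injective for good anchors, so the matrix in parentheses has eigenvalues at least~$c$.
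The last term is at most $C\|\delta\|$.
Columns are similar.
So every $\delta$ satisfies
\[
  \|\delta\|_\infty\le C(\|H\delta\|_\infty+\|\delta\|).
\]
Given a family $g$, apply this to its projection $g_0$ onto $\cK$ to get $\|g_0\|_\infty\le C\|g\|$.
Then apply it to $\delta=H^+g$, for which $H\delta=g-g_0$.
Since $\|g\|\le\sqrt2\|g\|_\infty$, we get $\|H^+g\|_\infty\le C\|g\|_\infty$.
\end{proof}

\begin{lemma}\label{lem:critical}
With probability $1-Cn^{-4}$, the cost $f$ has a critical point $\delta^*$ such that $\|\delta^*\|_\infty\le C\eps$ and $\|h(\delta^*)\|_\infty\le C\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: a contraction.}
We work on a box $\|\delta\|_\infty\le\rho$.
By~\eqref{eq:split},
\[
  \nabla f(\delta)=H\delta+\mathcal R(\delta)+\bigl(\Gamma_l(\delta_l)\,h_l(\delta)\bigr)_l .
\]
The first two terms come from the first sum in~\eqref{eq:split}.
The $i$-th component of $\mathcal R$ is an average over $j$ of uniformly smooth functions of $(\delta_i,\delta_j)$ that vanish to second order at zero, and similarly for columns.
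So $\mathcal R(0)=0$, and $\mathcal R$ is $C\rho$-Lipschitz in both norms.
The last term comes from expanding the derivative of $K$ in one argument as a Chebyshev series in the other.
By~\eqref{eq:cheb}, the linear maps $\Gamma_l(\delta_l)$ are bounded and Lipschitz in~$\delta_l$.
Finally, the operator norm bound in~\eqref{eq:noise} gives
\begin{equation}\label{eq:lip}
  \|h(\delta)-h(\delta')\|\le C\eps\|\delta-\delta'\| .
\end{equation}

Let $[h_l]$ denote the projection of $h_l$ onto the ball of radius $\tau$, and define
\[
  \mathcal T(\delta):=-H^+\Bigl(\mathcal R(\delta)+\bigl(\Gamma_l(\delta_l)\,[h_l(\delta)]\bigr)_l\Bigr).
\]
By Lemma~\ref{lem:hessian}, $\|\mathcal T(\delta)\|_\infty\le C_1(\rho^2+\tau)$, and $\mathcal T$ is $C(\rho+\tau+\eps)$-Lipschitz in $\|\cdot\|$.
Take $\tau:=2C_0\eps$, with $C_0$ defined below, and $\rho:=2C_1\tau$.
For small $\eps$, the map $\mathcal T$ is a $\frac12$-contraction of the box.
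Let $\delta^*$ be its fixed point.

\emph{Step 2: leaving one line out.}
For a line $l$, define $h^{(l)}$, $\mathcal T^{(l)}$ and $\delta^{(l)}$ in the same way, after setting line $l$ of $E$ to zero.
This does not increase operator norms.
If the modified matrices violate the operator norm bound in~\eqref{eq:noise}, put $\delta^{(l)}:=0$.
Then $\delta^{(l)}$ is independent of line $l$ of~$E$.
By Bernstein's inequality, with probability $1-2n^{-4}$,
\[
  \|h_l(\delta^{(l)})\|\le C_0\eps\qquad\text{for all lines }l.
\]
The constant $C_0$ does not depend on $\tau$, since only the boundedness of $\Psi$ is used.

Compare $h$ and $h^{(l)}$ at the point $\delta^{(l)}$, say for a row $l=i$.
In component $i$ they differ by at most $C_0\eps$.
In the other rows they agree.
In column $j$ they differ by $E_{ij}\otimes\Psi(x_i)/m$, and $\sum_j\|E_{ij}\|^2\le C\eps^2mn$.
So the difference has norm at most $C\eps\sqrt{\pi_l}$.
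The same holds when $l$ is a column.
As $\mathcal T$ is a $\frac12$-contraction,
\[
  \|\delta^*-\delta^{(l)}\|\le2\|\mathcal T(\delta^{(l)})-\mathcal T^{(l)}(\delta^{(l)})\|\le C\eps\sqrt{\pi_l}.
\]
Now~\eqref{eq:lip} gives
\[
  \|h_l(\delta^*)\|\le C_0\eps+\pi_l^{-1/2}\,C\eps\,\|\delta^*-\delta^{(l)}\|\le C_0\eps+C\eps^2\le\tau .
\]
So the projections $[\,\cdot\,]$ have no effect at~$\delta^*$.

\emph{Step 3: the kernel directions.}
Since $\delta^*\in\cK^\perp$, the fixed point equation now reads $H^+\nabla f(\delta^*)=0$.
So the derivative of $f$ at $\delta^*$ vanishes along $\cK^\perp$.
We have $\|J(\delta^*)-J\|\le C\rho$, so $J(\delta^*)$ is injective on~$\cK^\perp$.
Its rank is at most that of $J$, which is $\dim\cK^\perp$.
Thus $\cK^\perp$ and $\ker J(\delta^*)$ span the whole space.
The derivative of $f$ also vanishes along $\ker J(\delta^*)$, because $f$ depends only on the array~$u$.
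\end{proof}

\subsection{The certificate}

Let $x_i^*,y_j^*$ be the parameters of this critical point, $u^*$ its array, and $f^*$ its cost.
Put $d_{ij}:=u_{ij}-u^*_{ij}$.
Fix a good anchor~$S$.
Its starred parameters lie in $\cZ$, because $\eps$ is small.
So Section~\ref{s:role} applies to each patch $(S,i,j)$, with the starred parameters as base patch.
Inside averages over $i,j$, the symbols $w=(\gamma,\alpha_i,\beta_j)$, $L$ and $M$ refer to that patch.

\begin{lemma}\label{lem:key}
Let $F$ be one of $\pm E^0,\dots,\pm E^q$, let $M$ be admissible, and let $0<\eta<1$.
If $D\ge(2/\eta)^C$, then
\[
  \avg_{ij}F_{ij}\,w_sw_{s'}M\;\succeq\;-C\bigl(\eps+\eta(1+\sigma)\bigr)\avg_{ij}\|w\|^2
\]
for all coordinates $w_s,w_{s'}$ of $w$.
Here $C$ may depend on $M$, but not on~$\eta$.
\end{lemma}

\begin{proof}
We first treat three basic kinds of terms.
The polynomials $A_i,B_j,M_{ij}$ below are in the variables of $(S,i)$, $(S,j)$ and $(S,i,j)$ respectively.
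They have degree at most $C/\eta$ and are bounded by $C$ on the cube.

(i) Let $w_s$ be a coordinate of $(\gamma,\alpha_i)$, and $w_{s'}$ a coordinate of $(\gamma,\beta_j)$.
Then
\[
  \pm\avg_{ij}F_{ij}(A_iw_s)(B_jw_{s'})
  \;\succeq\;-C\eps\bigl(\avg_i(A_iw_s)^2+\avg_j(B_jw_{s'})^2\bigr)
  \;\succeq\;-C\eps\avg_{ij}\|w\|^2 .
\]
In the first step, the operator norm bound shows that the difference is a positive semidefinite quadratic form in the polynomials $A_iw_s$ and $B_jw_{s'}$.
So it is a sum of squares of the second type in~$\Sigma_{k,D}$.
The second step is Lemma~\ref{lem:bounded}.

(ii) Let $w_s,w_{s'}$ be coordinates of~$\alpha_i$.
The number $\avg_jF_{ij}T_\omega(y_j^*)$ has absolute value at most $C\eps(1+|\omega|)^\kappa$, by the bound on the fields.
So Lemma~\ref{lem:bounded} gives
\[
  \pm\avg_{ij}F_{ij}\,w_sw_{s'}A_i\,T_\omega(y^*_j)\;\succeq\;-C\eps(1+|\omega|)^\kappa\avg_{ij}\|w\|^2 .
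\]

(iii) Suppose that $|M_{ij}|\le\eta$ on feasible patches.
By Lemma~\ref{lem:bounded} and the last two bounds in~\eqref{eq:noise},
\begin{align*}
  \avg_{ij}F_{ij}\,w_sw_{s'}M_{ij}
  &\;\succeq\;-2\eta\avg_{ij}|F_{ij}|\bigl(\|\gamma\|^2+\|\alpha_i\|^2+\|\beta_j\|^2\bigr)\\
  &\;\succeq\;-C\eta(1+\sigma)\avg_{ij}\|w\|^2 .
\end{align*}

On feasible patches, $M$ agrees with a smooth function of $(z,x,y,z^*,x^*,y^*)$.
Each Chebyshev polynomial in these variables is the product of a factor in $(z,x,z^*,x^*)$ and a factor in $(y,y^*)$.
On the patch $(S,i,j)$ it therefore has the form $A_iB_j$.

Suppose that $w_s,w_{s'}$ are as in~(i), possibly after exchanging them.
Truncate the Chebyshev series of $M$ at degree $C/\eta$.
By~\eqref{eq:cheb}, the difference between $M$ and this truncation is a polynomial of the kind treated in~(iii).
Apply~(i) to each retained term.
The absolute values of their coefficients sum to at most $C$, whatever $\eta$ is.

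Suppose instead that both are coordinates of $\alpha_i$.
Write $M=M_0+\sum_lw_lM_l$ by Lemma~\ref{lem:separate}, and truncate the series of $M_0$ and of each~$M_l$.
The error is again covered by~(iii).
The terms of $M_0$ do not involve $y$, so (ii) applies, and the resulting bounds are summable by~\eqref{eq:cheb}.
A term of $M_l$ contributes $(w_{s'}A_i\cdot w_s)(B_jw_l)$, which is covered by~(i).
The case of two coordinates of $\beta_j$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $e_{ij}:=\xi_{ij}(u^*_{ij}-\theta_{ij})/p$.
Then
\[
  f-f^*=\avg_{ij}\|d_{ij}\|^2+\avg_{ij}E^0_{ij}\|d_{ij}\|^2+2\avg_{ij}e_{ij}^Td_{ij}.
\]
Fix a good anchor and substitute Lemma~\ref{lem:expand} into the last two terms.
The linear part is twice
\[
  \avg_{ij}e_{ij}^TL(w)=\avg_i\bigl(\avg_je_{ij}^T\partial_x\phi\bigr)\dot x_i+\avg_j\bigl(\avg_ie_{ij}^T\partial_y\phi\bigr)\dot y_j .
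\]
It vanishes identically, since the starred point is critical and $\dot x_i,\dot y_j$ are tangent vectors.

For the terms $O(w^2)$ we use the decomposition
\[
  e_{ij}=E^0_{ij}\,u^*_{ij}+E'_{ij}+(u^*_{ij}-\bar u_{ij}).
\]
The factor $u^*_{ij}$ is a smooth function of the base patch.
So Lemma~\ref{lem:key} covers the first two summands, as well as the term $E^0_{ij}\|d_{ij}\|^2$.
The third summand has norm at most $C\eps$ by Lemma~\ref{lem:critical}, so Lemma~\ref{lem:bounded} covers it.
Altogether,
\[
  f-f^*\;\succeq\;\avg_{ij}\|d_{ij}\|^2-C\bigl(\eps+\eta(1+\sigma)\bigr)\avg_{ij}\|w^{Sij}\|^2 .
\]
Average over the good anchors and apply~\eqref{eq:cover}.
For small $\eps$ and $\eta=c/(1+\sigma)$ we obtain~\eqref{eq:goal}, with $D\ge(2+\sigma)^C$.
Lemma~\ref{lem:exact} gives exactness, and Lemma~\ref{lem:critical} gives the error bound.
The failure probability is at most $Ce^{-m/C}+Cn^{-4}$.
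This is at most $1/n$ when the constant in~\eqref{eq:threshold} is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Now $E_{ij}=(0,\bar u_{ij}-\theta_{ij})$.
Let $\eps$ be a small constant that bounds all $\|E_{ij}\|$.
Then~\eqref{eq:noise} holds with $\sigma=0$, and $\|h(\delta)\|_\infty\le C\eps$ for every~$\delta$.
These were the only uses of the randomness of $\Omega$ and $\theta$, so the same proof applies.
\end{proof}

\section{Applications}\label{s:apps}

In each case below we verify Assumption~\ref{ass}, so that both theorems apply.
Usually the measurements give linear equations for the unknown.
Cramer's rule for the normal equations then supplies $P$ and $Q$, and $Q\ne0$ exactly when the solution is unique.

\subsection{Multi-view geometry}

A camera is a matrix $x\in\RR^{3\times4}$ of rank three.
The image of a point $y\in\RR^3$ is
\[
  \phi(x,y):=(s_1/s_3,\ s_2/s_3),\qquad s:=x\binom y1 .
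\]
The requirement on the denominator holds when all points of $\cB$ lie in front of all cameras of~$\cA$.
An image $u$ gives the equations $s_1=u_1s_3$ and $s_2=u_2s_3$.
They are affine in $y$ and linear in~$x$.

For a known camera, the equations describe the line through its center and~$y$.
Two cameras whose centers are not collinear with $y$ therefore determine~$y$.

For known points, the equations say that an unknown matrix $x'$ maps $\binom y1$ to a multiple of $x\binom y1$.
If this holds for all generic $y$, then $x'$ is a multiple of $x$, since $x$ has rank at least two.
So we can add points one at a time, lowering the dimension of the solution space at each step.
At most eleven points determine $x$ up to scale.

\begin{example}[Projective bundle adjustment]
Fix the scale of the cameras by taking $\cX=\{x:x_{34}=1\}$.
Let $\cY=\RR^3$, and let $\cA$ consist of matrices of rank three.
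Both linear systems above have unique solutions, so Assumption~\ref{ass} holds.
\end{example}

\begin{example}[Calibrated bundle adjustment]
Let $\cX=\{(R\,|\,t):R\in SO(3),\ t\in\RR^3\}$ and $\cY=\RR^3$.
Triangulation is as before.
For resectioning, consider the $12\times12$ Gram matrix of the linear system.
Its adjugate is $\lambda\,\mathrm{vec}(x)\,\mathrm{vec}(x)^T$, with $\lambda\neq0$ exactly when the solution is unique up to scale.
So $\lambda$ times any quadratic form in $x$ is a polynomial in the points and their images.
This applies to $1=\sum_eR_{1e}^2$, to the products $R_{1e}t$, and to $R$ itself, which equals its cofactor matrix.
Since $t=\sum_eR_{1e}(R_{1e}t)$, Assumption~\ref{ass} holds with $Q=\lambda^2$.
\end{example}

\subsection{Low rank approximation with missing data}

Let $\cX=\cY=\RR^r$ for a fixed rank $r$, let $\cA,\cB$ be balls, and let $\phi(x,y)=x^Ty$.
A vector is determined by its inner products with a basis, so Assumption~\ref{ass} holds.
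The SDP returns the least squares fit among all matrices whose rank $r$ factors obey these bounds.

\subsection{Synchronization and localization}

For rotations or rigid motions, let $\phi(x,y)=x^{-1}y$.
Products and inverses are polynomial maps on these groups, so Assumption~\ref{ass} holds with $k_0=1$ and $Q=1$.
For points in $\RR^r$, let $\phi(x,y)=\|x-y\|^2$.
Differences of the measurements from $r+1$ affinely independent points give a nonsingular linear system for the unknown.

\section{Future work}

\subsubsection*{Theory}

We do not know whether the value of the SDP stays exact below the threshold~\eqref{eq:threshold}.
In our model every camera may see every point.
Extended scenes, in which visibility is local, would require chains of anchors.
Hankel and Sylvester structures are not pairwise models.
So our results do not decide whether the smaller SDP of~\cite{Cif} tolerates missing data in those cases.

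\subsubsection*{Computation}

For fixed noise, the size of~\eqref{eq:sdp} is $O(mn^3)$ for every model.
However, the constants come from compactness arguments and are not explicit, and we have not implemented the relaxation.
It would be valuable to find the smallest $k$ and $D$ that work for bundle adjustment, and to turn Lemma~\ref{lem:key} into a fast test of global optimality for the output of a local solver.

\end{document}
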